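# Equivariant Zuckerman functors by coinduction and truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pandžić showed that the forgetful functor between equivariant derived categories of Harish-Chandra modules has a right adjoint given by a formula involving no resolutions, and that the classical derived Zuckerman functors are the cohomology of this adjoint. We give a short proof. The formula is read off from ordinary coinduction of DG modules. Its acyclicity is proved by truncating the argument of the functor, with no analysis of the differential of the standard complex. The same argument allows the reductivity of the smaller group to be replaced by affineness of the homogeneous space.

## Introduction

Many representations of real reductive groups are constructed by enlarging the group that acts on a Harish-Chandra module. Given a Harish-Chandra pair $(\mathfrak g,K)$ and a subgroup $T$ of $K$, one takes the Zuckerman functor $\Gamma_{K,T}$, which is right adjoint to forgetting from $K$ to $T$, and passes to its derived functors; see [KV]. To combine this with Beilinson–Bernstein localization, one has to replace $\mathcal U(\mathfrak g)$ by a quotient with fixed infinitesimal character, and this changes the injective resolutions. The equivariant derived categories of Beilinson and Ginzburg ([BB], [G]; see also [BL]) are the setting in which the two theories can be compared. This is carried out in [MP] and [Ki].

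The comparison rests on a theorem of Pandžić [P]. Let $(\mathcal A,K)$ be a Harish-Chandra pair, and let $T\to K$ be a morphism of algebraic groups with injective differential. For an equivariant $(\mathcal A,T)$-complex $V$, he considers
$$\Gamma^{eq}_{K,T}(V)=\operatorname{Hom}^\cdot_{(\mathfrak k,T)}\bigl(N(\mathfrak k),R(K)\otimes V\bigr),$$
where $N(\mathfrak k)$ is the standard complex, $R(K)$ is the ring of regular functions, and Hom is taken between equivariant $(\mathfrak k,T)$-complexes. He proves that this functor is right adjoint to the forgetful functor on complexes and on homotopic categories [P, 3.1.2–3.1.4]. His main result [P, 3.1.5] says that for reductive $T$ it preserves acyclic complexes, and so is also the right adjoint on the unbounded equivariant derived categories. If moreover $\mathcal A$ is flat over $\mathcal U(\mathfrak k)$, its cohomology on a single module gives the derived Zuckerman functors [P, 3.3.2].

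The central step in [P] is the K-projectivity of $N(\mathfrak k)$. It is proved by putting the Hochschild–Serre filtration on $N(\mathfrak k)$ and identifying each graded piece, with its differential and three actions, as a twice induced complex. The pieces are then reassembled by means of a theory of semisplit sequences and cones [P, §§1.2, 2.5, 2.6, 3.2]. We know of no other proof in the literature. Hayashi has since constructed right adjoints for general DG pairs [H1] and derived them by model categories [H2]. That approach obtains the derived adjoint from resolutions, whereas the point of Pandžić's theorem is that none are needed.

Our proof uses none of this machinery. We filter the target instead of $N(\mathfrak k)$. Consecutive truncations of an acyclic equivariant complex differ by a complex with two terms, and the inverse of its differential is an equivariant homotopy for degree reasons. All we then need about $N(\mathfrak k)$ is that it is bounded and that graded maps out of it can be lifted. The latter holds because $\bigwedge\mathfrak k$ is free over $\bigwedge\mathfrak t$.

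We also avoid checking the module axioms and the adjunction identities for $\Gamma^{eq}_{K,T}$. Both are automatic once $\Gamma^{eq}_{K,T}(V)$ is recognized as the largest equivariant subcomplex of a coinduced DG module.

Both devices have precedents. Contractibility of the truncation quotients is known for modules over nonpositively graded DG rings; see Positselski [Po, §3.4]. Passing to the largest submodule on which a group acts suitably is Zuckerman's original idea, and a related construction in the DG setting is in [H1]. Our contribution is to show that these two devices suffice for Pandžić's theorem.

In §1 we fix definitions and describe the largest equivariant subcomplex. The adjunction is proved in §2.1 and the main theorem, 2.2.4, in §2.2. In §2.3 we recover the classical functors by the usual argument for the Duflo–Vergne formula ([DV], [MP, 1.6]), which is included for completeness. No result of [P] is used.

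## 1. Equivariant complexes

### 1.1. Definitions

We work over $\mathbb C$ and write $|x|$ for the degree of a homogeneous element. A vector in a representation of an algebraic group is *algebraic* if it lies in a finite-dimensional invariant subspace on which the group acts algebraically. A representation is algebraic if all its vectors are.

A *Harish-Chandra pair* $(\mathcal A,K)$ consists of a unital associative algebra $\mathcal A$, an algebraic action $\phi$ of an algebraic group $K$ by automorphisms of $\mathcal A$, and a $K$-equivariant Lie algebra map $\psi:\mathfrak k\to\mathcal A$. The differential of $\phi$ is required to be $X\mapsto[\psi(X),-]$. We suppress $\psi$ when $\mathfrak k$ acts on an $\mathcal A$-module.

The *standard complex* $N(\mathfrak k)$ is the DG algebra generated by $\mathcal U(\mathfrak k)$ in degree $0$ and a linear copy $\{\bar X\}$ of $\mathfrak k$ in degree $-1$, with
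$$[X,\bar Y]=\overline{[X,Y]},\qquad \bar X\bar Y=-\bar Y\bar X,\qquad d\bar X=X,\qquad dX=0.$$
By the Poincaré–Birkhoff–Witt theorem, the $\bar X$ generate an exterior algebra $\bigwedge\mathfrak k$, and multiplication gives $N(\mathfrak k)=\mathcal U(\mathfrak k)\otimes\bigwedge\mathfrak k$. The group $K$ acts by $\operatorname{Ad}$, with differential $X\mapsto[X,-]$. The principal antiautomorphism $n\mapsto{}^\iota n$ is $-1$ on all $X$ and $\bar X$, and satisfies ${}^\iota(mn)=(-1)^{|m||n|}\,{}^\iota n\,{}^\iota m$. It is an involution commuting with $d$ and $\operatorname{Ad}$.

An *equivariant $(\mathcal A,K)$-complex* is a complex $V$ with an action $\pi$ of $\mathcal A$ and an algebraic action $\nu$ of $K$, both by chain maps, and a DG action $\omega$ of $N(\mathfrak k)$. The actions $\pi$ and $\omega$ must commute and be $K$-equivariant, and
$$\nu(X)=\pi(X)+\omega(X),\qquad X\in\mathfrak k. \tag{1}$$
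These are the $(\mathcal A,K,N(\mathfrak k))$-modules of [P]. We put $i_X=\omega(\bar X)$, so that $\omega(X)=di_X+i_Xd$. Equivariant complexes concentrated in degree $0$ are thus the ordinary $(\mathcal A,K)$-modules. Their category $\mathcal M(\mathcal A,K)$ contains the cohomology of every equivariant complex. If $\mathcal A$ is an enveloping algebra, we write the Lie algebra in its place.

A *graded morphism* $f:U\to V$ is a homogeneous linear map which commutes with $\pi$ and $\nu$ and satisfies
$$f\,\omega(n)=(-1)^{|f||n|}\,\omega(n)f,\qquad n\in N(\mathfrak k).$$
By (1), it suffices to check the last condition for the operators $i_X$. Graded morphisms span a complex $\operatorname{Hom}^\cdot_{(\mathcal A,K)}(U,V)$, with differential $\partial f=df-(-1)^{|f|}fd$.

The $0$-cycles of this complex are the morphisms of the category $\mathsf C(\mathcal A,K)$ of equivariant complexes. Its zeroth cohomology gives the morphisms of the homotopic category $\mathsf K(\mathcal A,K)$. Translations and cones are defined as usual, with $\omega(n)$ multiplied by $(-1)^{|n|}$ on $V[1]$. The *equivariant derived category* $\mathsf D(\mathcal A,K)$ is the localization of $\mathsf K(\mathcal A,K)$ at quasiisomorphisms.

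### 1.2. The largest equivariant subcomplex

Let $\mathbb C[K]$ be the group algebra of $K$ as an abstract group, placed in degree $0$. Form the DG algebra
$$B_K=\mathcal A\otimes N(\mathfrak k)\otimes\mathbb C[K],\qquad an=na,\quad ka=(\phi(k)a)k,\quad kn=(\operatorname{Ad}(k)n)k.$$
Equivariant complexes are exactly the DG $B_K$-modules which are algebraic over $K$ and satisfy (1). For an arbitrary DG $B_K$-module $M$, let $M^{eq}$ be the space of algebraic vectors on which (1) holds.

**1.2.1. Lemma.** *The space $M^{eq}$ is a DG submodule of $M$, and hence an equivariant complex. For every equivariant complex $U$,*
$$\operatorname{Hom}^\cdot_{(\mathcal A,K)}(U,M^{eq})=\operatorname{Hom}^\cdot_{B_K}(U,M).$$

*Proof.* The algebraic vectors form a DG submodule, because $\mathcal A\otimes N(\mathfrak k)$ is an algebraic $K$-module and both the action map and $d$ are equivariant. On this submodule put $\delta(X)=\nu(X)-\pi(X)-\omega(X)$. Differentiating the equivariance of $\pi$ and $\omega$ gives
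$$[\nu(X),\pi(a)]=[\pi(X),\pi(a)],\qquad [\nu(X),\omega(n)]=[\omega(X),\omega(n)].$$
Since $\pi$ and $\omega$ commute, $\delta(X)$ commutes with both. It also commutes with $d$, and $\nu(k)\delta(X)\nu(k)^{-1}=\delta(\operatorname{Ad}(k)X)$. So the joint kernel $M^{eq}$ of the $\delta(X)$ is a DG submodule.

A homogeneous $B_K$-linear map $U\to M$ preserves algebraic vectors and commutes with $\delta$. It therefore takes values in $M^{eq}$. ∎

## 2. Equivariant Zuckerman functors

Fix a Harish-Chandra pair $(\mathcal A,K)$ and a morphism of algebraic groups $\gamma:T\to K$ with injective differential. We regard $\mathfrak t$ as a subalgebra of $\mathfrak k$ and omit $\gamma$ from formulas. Both $(\mathcal A,T)$ and $(\mathcal U(\mathfrak k),T)$ are Harish-Chandra pairs. Restriction along the evident map $B_T\to B_K$ is the forgetful functor from $\mathsf C(\mathcal A,K)$ to $\mathsf C(\mathcal A,T)$.

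### 2.1. Construction by coinduction

The complex $N(\mathfrak k)$ is an equivariant $(\mathfrak k,T)$-complex. Here $\mathfrak k$ acts by left multiplication, $T$ acts by $\operatorname{Ad}$, and $m\in N(\mathfrak t)$ acts by $\omega_N(m)n=(-1)^{|m||n|}\,n\,{}^\iota m$.

Let $V$ be an equivariant $(\mathcal A,T)$-complex, and view $R(K,V)=R(K)\otimes V$ as a space of functions on $K$. Being the tensor product of $V$ with the left regular representation, it is also an equivariant $(\mathfrak k,T)$-complex. Its actions are
$$
\begin{aligned}
(\lambda_{\mathfrak k}(X)F)(k)&=\pi_V(X)F(k)+\tfrac{d}{ds}F(\exp(-sX)k)\big|_{s=0},\\
(\lambda_T(t)F)(k)&=\nu_V(t)F(t^{-1}k),\\
(\lambda_N(m)F)(k)&=\omega_V(m)F(k).
\end{aligned}
$$
Following [P], we put
$$\Gamma^{eq}(V)=\Gamma^{eq}_{K,T}(V)=\operatorname{Hom}^\cdot_{(\mathfrak k,T)}\bigl(N(\mathfrak k),R(K,V)\bigr)$$
and, for $a\in\mathcal A$, $k'\in K$ and $n'\in N(\mathfrak k)$,
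$$
\begin{aligned}
(\pi(a)f)(n)(k)&=\pi_V(\phi(k)a)\,f(n)(k),\\
(\nu(k')f)(n)(k)&=f(n)(kk'),\\
(\omega(n')f)(n)(k)&=(-1)^{|n'||f|}f\bigl(\operatorname{Ad}(k)({}^\iota n')\,n\bigr)(k).
\end{aligned}\tag{2}
$$
Graded morphisms of $V$ act on $\Gamma^{eq}(V)$ by composition.

**2.1.1. Theorem.** *Formulas (2) make $\Gamma^{eq}(V)$ an equivariant $(\mathcal A,K)$-complex. For each equivariant $(\mathcal A,K)$-complex $U$, composition with $f\mapsto f(1)(1)$ is a natural isomorphism*
$$\operatorname{Hom}^\cdot_{(\mathcal A,K)}(U,\Gamma^{eq}(V))\cong\operatorname{Hom}^\cdot_{(\mathcal A,T)}(U,V).$$

*Proof.* Consider the coinduced DG $B_K$-module
$$M=\operatorname{Hom}^\cdot_{B_T}(B_K,V),\qquad (b\tilde f)(x)=(-1)^{|b|(|\tilde f|+|x|)}\tilde f(xb).$$
As for any map of DG algebras, evaluation at $1$ gives $\operatorname{Hom}^\cdot_{B_K}(U,M)\cong\operatorname{Hom}^\cdot_{B_T}(U,V)$. The inverse sends $g$ to $u\mapsto\bigl(x\mapsto(-1)^{|u||x|}g(xu)\bigr)$. By 1.2.1, it is enough to identify $M^{eq}$ with $\Gamma^{eq}(V)$.

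An $\mathcal A$-linear map $\tilde f:B_K\to V$ is the same as a function
$$f(n)(k)=\tilde f({}^\iota n\,k),$$
linear in $n$ and arbitrary in $k$. This correspondence respects differentials, since $\iota$ is a chain map. For $m\in N(\mathfrak t)$ and $t\in T$ we have
$$\tilde f(m\cdot{}^\iota n\,k)=f(\omega_N(m)n)(k),\qquad \tilde f(t\cdot{}^\iota n\,t^{-1}k)=f(\operatorname{Ad}(t)n)(k).$$
Hence $\tilde f\in M$ exactly when $f$ intertwines $\omega_N$ with $\lambda_N$ (with the usual sign) and $\operatorname{Ad}$ with $\lambda_T$. By the commutation rules of $B_K$, the action on $M$ is given by (2).

If $f\in M$ is algebraic, then $f(n)(k)=(\nu(k)f)(n)(1)$ shows that $f(n)\in R(K,V)$. For such $f$, let $X\in\mathfrak k$, $k\in K$ and $Y=\operatorname{Ad}(k)X$. Since $k\exp(sX)=\exp(sY)k$, formulas (2) give
$$\bigl((\nu(X)-\pi(X)-\omega(X))f\bigr)(n)(k)=f(Yn)(k)-\bigl(\lambda_{\mathfrak k}(Y)f(n)\bigr)(k).$$
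So an algebraic $f$ lies in $M^{eq}$ exactly when it is $\mathfrak k$-linear, that is, when it lies in $\Gamma^{eq}(V)$.

Finally, every element of $\Gamma^{eq}(V)$ is algebraic. Indeed, right translations commute with $\lambda$, so they preserve $\Gamma^{eq}(V)$. Restriction to $\bigwedge\mathfrak k$ embeds this space into $\operatorname{Hom}_{\mathbb C}(\bigwedge\mathfrak k,R(K,V))$, which is algebraic under right translation. ∎

The defining formulas show that $\Gamma^{eq}$ commutes with translations and cones. Taking $0$-cycles and zeroth cohomology in 2.1.1, we obtain:

**2.1.2. Corollary.** *The functor $\Gamma^{eq}$ is right adjoint to the forgetful functor $\mathsf C(\mathcal A,K)\to\mathsf C(\mathcal A,T)$. It induces an exact functor of homotopic categories, which is again right adjoint to the forgetful functor.* ∎

### 2.2. Acyclicity by truncation

Let $W$ be an equivariant $(\mathfrak k,T)$-complex. A $\mathfrak k$-linear map $N(\mathfrak k)\to W$ is freely determined by its restriction to $\bigwedge\mathfrak k$. It respects $T$ and the operators $i_X$, $X\in\mathfrak t$, exactly when its restriction does. Thus, as graded vector spaces,
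$$\operatorname{Hom}^\cdot_{(\mathfrak k,T)}(N(\mathfrak k),W)=\operatorname{Hom}^\cdot_{\bigwedge\mathfrak t}\bigl(\textstyle\bigwedge\mathfrak k,W\bigr)^T. \tag{3}$$

**2.2.1. Lemma.** *If $T$ is reductive, the functor $\operatorname{Hom}^\cdot_{(\mathfrak k,T)}(N(\mathfrak k),-)$ preserves short exact sequences.*

*Proof.* Since $\bigwedge\mathfrak k$ is free of finite rank over $\bigwedge\mathfrak t$, the functor $\operatorname{Hom}^\cdot_{\bigwedge\mathfrak t}(\bigwedge\mathfrak k,-)$ is exact and its values are algebraic $T$-modules. Taking $T$-invariants of algebraic modules is exact by complete reducibility. Now use (3). ∎

For $p\in\mathbb Z$, consider the truncation
$$W_{\le p}=(\cdots\to W^{p-2}\to W^{p-1}\to\ker d^p\to0\to\cdots).$$
It is an equivariant subcomplex, because the $i_X$ lower degrees and the actions in degree $0$ commute with $d$.

**2.2.2. Lemma.** *If $W$ is acyclic, then $E=W_{\le p}/W_{\le p-1}$ has a graded endomorphism $h$ of degree $-1$ with $\partial h=1$.*

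*Proof.* The complex $E$ has only the two terms $E^{p-1}=W^{p-1}/\ker d^{p-1}$ and $E^p=\ker d^p$. By acyclicity, the differential between them is bijective. Let $h$ be its inverse on $E^p$ and zero on $E^{p-1}$. Then $dh+hd=1$, and $h$ commutes with $\pi$ and $\nu$ because $d$ does. The operators $hi_X$ and $i_Xh$ have degree $-2$, so both are zero. ∎

**2.2.3. Theorem.** *If $T$ is reductive, $N(\mathfrak k)$ is K-projective. That is, $\operatorname{Hom}^\cdot_{(\mathfrak k,T)}(N(\mathfrak k),W)$ is acyclic for every acyclic equivariant $(\mathfrak k,T)$-complex $W$.*

*Proof.* Let $f$ be a cycle of degree $j$. Its values lie in degrees between $j-\dim\mathfrak k$ and $j$, so they lie in some $W_{\le p}$. Let $q:W_{\le p}\to E$ be the projection and let $h$ be as in 2.2.2. By 2.2.1, there is a graded morphism $g:N(\mathfrak k)\to W_{\le p}$ of degree $j-1$ with $qg=hqf$. Since $qf$ is a cycle,
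$$q\,\partial g=\partial(hqf)=(\partial h)\,qf=qf.$$
Hence the cohomologous cycle $f-\partial g$ takes values in $W_{\le p-1}$. Repeating this finitely many times, we reach $p<j-\dim\mathfrak k$. A map of degree $j$ from $N(\mathfrak k)$ to such a $W_{\le p}$ is zero, so $f$ is a boundary. ∎

We can now deduce the main theorem.

**2.2.4. Theorem.** *Let $T$ be reductive. Then $\Gamma^{eq}_{K,T}$ preserves acyclic complexes. The same formula therefore defines an exact functor*
$$\Gamma^{eq}_{K,T}:\mathsf D(\mathcal A,T)\longrightarrow\mathsf D(\mathcal A,K),$$
*and this functor is right adjoint to the forgetful functor. The same holds for $\mathsf D^+$, $\mathsf D^-$ and $\mathsf D^b$.*

*Proof.* If $V$ is acyclic, so is $R(K)\otimes V$, and hence so is $\Gamma^{eq}(V)$ by 2.2.3. Since $\Gamma^{eq}$ commutes with cones, it preserves quasiisomorphisms. The forgetful functor preserves them too. Both functors therefore descend to the localizations, together with the unit, the counit and the triangle identities of the adjunction 2.1.2.

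If $V$ is concentrated in degrees $[a,b]$, then $\Gamma^{eq}(V)$ is concentrated in degrees $[a,b+\dim\mathfrak k]$. This gives the bounded versions. ∎

Reductivity entered only through the lifting in 2.2.3, and this lifting is available more generally. We use the following theorem [CPS, 4.3]: for a closed subgroup $T$ of a linear algebraic group $K$, the functor $L\mapsto(R(K)\otimes L)^T$ on algebraic $T$-modules is exact if and only if $K/T$ is affine.

**2.2.5. Corollary.** *Theorem 2.2.4 also holds for any closed subgroup $T$ of a linear algebraic group $K$ such that $K/T$ is affine.*

*Proof.* By (3), as a graded space,
$$\Gamma^{eq}(V)=\bigl(R(K)\otimes\operatorname{Hom}^\cdot_{\bigwedge\mathfrak t}(\textstyle\bigwedge\mathfrak k,V)\bigr)^T.$$
So $\Gamma^{eq}$ preserves surjections. For $W=R(K,V)$, the map $q$ in the proof of 2.2.3 is obtained by tensoring the surjection $V_{\le p}\to V_{\le p}/V_{\le p-1}$ with $R(K)$. The lift $g$ therefore exists, and the rest of the argument is unchanged. ∎

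### 2.3. Comparison with classical Zuckerman functors

Assume that $T$ is reductive. The Zuckerman functor $\Gamma_{K,T}$ is the right adjoint of the forgetful functor $\mathcal M(\mathcal A,K)\to\mathcal M(\mathcal A,T)$. Its derived functors are computed in $\mathcal M(\mathcal A,T)$, which has enough injectives [MP, 1.3, 2.3].

We need one standard fact ([BW, Ch. I], [KV, Ch. II]). For a $(\mathfrak k,T)$-module $W$, the relative Chevalley–Eilenberg complex $\operatorname{Hom}_T(\bigwedge^\cdot(\mathfrak k/\mathfrak t),W)$ has cohomology $\operatorname{Ext}^\cdot_{(\mathfrak k,T)}(\mathbb C,W)$.

The $i_X$ vanish on such a $W$, so the degree $p$ part of (3) is $\operatorname{Hom}_T(\bigwedge^p(\mathfrak k/\mathfrak t),W)$. By the Leibniz rule, the differential of $N(\mathfrak k)$ is the Koszul differential. Hence $\partial$ is the Chevalley–Eilenberg differential, up to a sign in each degree. Taking $W=R(K,V)$, we get:

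**2.3.1. Lemma.** *For every $(\mathcal A,T)$-module $V$,*
$$H^p(\Gamma^{eq}_{K,T}(V))=\operatorname{Ext}^p_{(\mathfrak k,T)}(\mathbb C,R(K,V)),$$
*with $\mathcal A$ and $K$ acting through $R(K,V)$ as in (2).* ∎

**2.3.2. Theorem.** *Let $T$ be reductive and let $\mathcal A$ be flat as a right $\mathcal U(\mathfrak k)$-module. For $V\in\mathcal M(\mathcal A,T)$, there are natural isomorphisms of $(\mathcal A,K)$-modules*
$$H^p(\Gamma^{eq}_{K,T}(V))\cong R^p\Gamma_{K,T}(V),\qquad p\ge0.$$

*Proof.* By 2.2.1, the functors $H^p\Gamma^{eq}$ form a $\delta$-functor from $\mathcal M(\mathcal A,T)$ to $\mathcal M(\mathcal A,K)$. The complex $\Gamma^{eq}(V)$ lies in nonnegative degrees, so morphisms into it from an $(\mathcal A,K)$-module are the same as morphisms into $H^0\Gamma^{eq}(V)$. Thus 2.1.2 gives $H^0\Gamma^{eq}=\Gamma_{K,T}$. By the universality of effaceable $\delta$-functors, it remains to show that $H^p\Gamma^{eq}(I)=0$ for $I$ injective and $p>0$.

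The restriction $\mathcal M(\mathcal A,T)\to\mathcal M(\mathfrak k,T)$ has the left adjoint $\mathcal A\otimes_{\mathcal U(\mathfrak k)}-$, with $T$ acting diagonally. This adjoint is exact by flatness, so $I$ is injective as a $(\mathfrak k,T)$-module. For any finite-dimensional $(\mathfrak k,T)$-module $L$, the module $L\otimes I$ is then injective, because
$$\operatorname{Hom}_{\mathcal M(\mathfrak k,T)}(-,L\otimes I)=\operatorname{Hom}_{\mathcal M(\mathfrak k,T)}(L^*\otimes-,I).$$
Under left translation, $R(K)$ is a directed union of such modules $L$. Since $\bigwedge(\mathfrak k/\mathfrak t)$ is finite-dimensional, the relative Chevalley–Eilenberg complex of $R(K)\otimes I$ is the directed union of those of the $L\otimes I$. Its cohomology therefore vanishes in positive degrees, and 2.3.1 completes the proof. ∎
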